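\documentclass[notitlepage,12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Vector bundles of small rank on Grassmannians]{On the Chern characters of vector bundles of small rank on Grassmannians in characteristic $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $G(r,n)$ be the Grassmannian of $r$-dimensional quotients of an $n$-dimensional vector space in characteristic $0$. Let $0\to S\to\cO^n\to Q\to 0$ be its universal sequence, and put $h=c_1(Q)$. Finite morphisms between Grassmannians were studied by Paranjape and Srinivas \cite{PS}. Naldi and Occhetta \cite{NO}, extending a theorem of Tango \cite{Tango}, proved that every morphism $G(r,n)\to G(s,M)$ with $n>M$ is constant; see \cite{OT} for $n=M$. When $M$ is unrestricted, such a morphism amounts to a globally generated bundle of rank $s$, and one is led to ask which Chern classes a bundle of rank $s$ can have.

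Write $F_s\CH^l$ for the subspace of $\CH^l(G(r,n))\otimes\Q$ spanned by the classes $\ch_l(V)$ of bundles $V$ of rank at most $s$. Ramadoss \cite{Ram} proved that for each $l\ge2$ there are infinitely many $r$ such that $\ch_l(Q)\notin F_{r-1}\CH^l$ once $n>Cr^2+r$, where $C$ depends on $l$. In particular $\ch_l(Q)$ is then not the pullback of the corresponding class on any $G(r-1,M)$. He conjectured that every $r\ge2$ has this property for some $n$. He also hoped that $n=2r$ would do, and verified this by computer for $r=3$, $l=2$. More recently, Benoist and Voisin \cite[Proposition 1.11]{BV} obtained $s-1$ linear relations among the Chern classes of bundles of rank $s$ on large Grassmannians, assuming that such bundles split on large projective spaces. The first two theorems below settle Ramadoss's questions in the optimal range, and give the relations of Benoist and Voisin unconditionally.

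\begin{theorem}\label{t1}
If $V$ is a vector bundle of rank $s<\min(r,n-r)$ on $G(r,n)$, then $c_l(V)\in\Q h^l$ for every $l$.
\end{theorem}

\begin{theorem}\label{t2}
Let $r\ge2$, $n\ge2r$ and $2\le l\le n-1$. For every morphism $f:G(r,n)\to G(r-1,M)$ one has $f^*\ch_l(Q')\ne\ch_l(Q)$, where $Q'$ is the universal quotient bundle of the target. Moreover $F_{r-1}\CH^l=\Q h^l$, and $\ch_l(Q)\in F_r\CH^l\setminus F_{r-1}\CH^l$ unless $(n,l)=(4,3)$.
\end{theorem}

These ranges cannot be enlarged. One has $\ch_1(Q)=h$, and $\ch_l(Q)=0$ for $l\ge n$. If $n<2r$, then $\ch_l(Q)=-\ch_l(S)$ lies in $F_{r-1}\CH^l$.

Our main result describes the Chern character well beyond rank $r$. We say that a bundle $V$ on $G(r,n)$ is \emph{of Schur type} if
\[
\ch(V)=\sum_i \ch(\mathbb S_{\lambda_i}Q)\,e^{a_ih}
\]
for finitely many partitions $\lambda_i$ with fewer than $r$ parts and algebraic integers $a_i$. Here $\mathbb S_\lambda$ is the Schur functor. Repetitions are allowed in the sum, but minus signs are not.

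\begin{theorem}\label{t3}
Let $2\le r\le n-r$. Every vector bundle of rank $s$ on $G(r,n)$ is of Schur type, provided that one of the following holds:
\begin{itemize}
\item[(a)] $n\ge 2s+2$;
\item[(b)] $r\ge3$ and $n-r\ge s+9\sqrt s$.
\end{itemize}
\end{theorem}

This determines the rank filtration in the same range. It is also close to the best possible statement.

\begin{theorem}\label{t4}
Let $2\le r\le n-r$.
\begin{itemize}
\item[(i)] If $s\ge1$ satisfies {\rm(a)} or {\rm(b)}, then $F_s\CH^l$ is spanned by the classes $h^{l-i}\ch_i(\mathbb S_\lambda Q)$ with $0\le i\le l$ and $0<\operatorname{rank}\mathbb S_\lambda Q\le s$.
\item[(ii)] If $n\ge2r+2$, the Chern character of a bundle of rank $r$ is a polynomial in $h$, or is that of $Q(k)$ or $Q^*(k)$ for some $k\in\Z$.
\item[(iii)] The least rank $\sigma$ of a bundle that is not of Schur type equals $r$ if $n=2r$. For all $r\ge3$ it satisfies
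\[
n-r-9\sqrt{n-r}<\sigma\le n-r .
\]
\end{itemize}
\end{theorem}

Part (ii) implies Ramadoss's theorem that the Adams operations $\psi^p[Q]$, $p\ge2$, are not classes of bundles, except in the case $n=2r+1$, which he also covers. We expect that $\sigma=n-r$ always, but we do not prove this. For $r=2$ we obtain only $\lfloor n/2\rfloor\le\sigma\le n-2$.

As in \cite{Ram}, the obstructions come from the \emph{big Chern classes} of Kapranov \cite{Kap} and Nori, which are the traces of the powers of the Atiyah class. The use of these classes to detect rank is due to Ramadoss. So is the criterion, in terms of partitions that fit in an $r\times(n-r)$ box, which we rederive in Lemma \ref{transfer}. His theorem on $F_{r-1}$ then follows from a dimension count. We instead encode the Chern classes of $V$ as a trace on the enveloping algebra of $\mathfrak{gl}_r$. Up to a bounded degree this trace satisfies the trace identities of $s\times s$ matrices, so it is a truncated pseudo-character in the sense of Procesi \cite{Pro} and Taylor \cite{Tay}. We show that these finitely many identities force it to be the character of a representation.

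We work over $\C$. This loses nothing, since a given bundle or morphism is defined over a field that embeds in $\C$, and the Chow ring of a Grassmannian does not depend on the field. Numbered references to \cite{Ram} are to the arXiv version.

\section{About the trace identities of the big Chern classes}

From now on $G=G(r,n)$, $m=n-r$ and $2\le r\le m$. We fix a bundle $V$ on $G$ of rank $s$ with $2\le s<m$. This covers Theorems \ref{t1} and \ref{t3}, because they are trivial for line bundles and $G(r,n)\cong G(m,n)$.

\subsection{Construction of the trace}

The cohomology of $G$ is a quotient of the ring of symmetric polynomials in the Chern roots $x=(x_1,\dots,x_r)$ of $Q$, and $h=\sum x_i$. Represent $c_j(V)$ by a homogeneous symmetric polynomial $c_j(x)$, and put
\[
P(t)=t^s-c_1(x)t^{s-1}+\dots+(-1)^sc_s(x)=\prod_{\gamma\in\Gamma}(t-\gamma)^{s_\gamma}.
\]
Here $\Gamma$ is the set of distinct roots of $P$ in an algebraic closure of $\C(x)$. We put $s_\gamma=0$ for $\gamma\notin\Gamma$. The symmetric power series $\chi=\sum s_\gamma e^\gamma$ represents $\ch(V)$.

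Let $\g=\mathfrak{gl}_r$, with matrix units $E_{ij}$. Let $U$ be its enveloping algebra, and $U_k$ the span of the products of at most $k$ elements of $\g$. We use throughout the notation
\[
X=\diag(x),\qquad H=E_{11}-E_{22},\qquad \alpha=x_1-x_2,\qquad
\partial=\frac{\partial}{\partial x_1}-\frac{\partial}{\partial x_2}.
\]
A \emph{trace} is a linear form on $U$ that kills commutators. By the Poincar\'e--Birkhoff--Witt theorem, giving a trace $\tau$ is the same as giving the invariant polynomials $A\mapsto\tau(A^k)$ on $\g$. These are determined by their restrictions to diagonal matrices, which can be any homogeneous symmetric polynomials of degree $k$. So there is a unique trace $\tau$ with
\[
\tau(X^k)=\sum_\gamma s_\gamma\gamma^k\qquad(k\ge0).
\]

For each $K$, the series $\chi$ agrees up to degree $K$ with a symmetric polynomial in the $e^{x_i}$. This is a finite combination $\sum c_L\ch L$ of characters of representations of $GL_r$. If $K\ge\dim G$, it follows that
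\begin{equation}\label{approx}
\tau=\sum c_L\tr_L\ \text{ on }U_K,\qquad [V]=\sum c_L[L(Q)]\ \text{ in }K(G)\otimes\C,
\end{equation}
where $L(Q)$ is the bundle associated with $Q$ and $L$.

\subsection{Transfer of the identities}

Let $F=\sum F_{a\bar b}\,dz_a\,d\bar z_b$ be the curvature of a Hermitian metric on a holomorphic bundle. For an invariant $k$-linear form $\Psi$ on matrices, put
\[
\Psi(F)=\sum\Psi(F_{a_1\bar b_1},\dots,F_{a_k\bar b_k})\;
d\bar z_{b_1}\wedge\dots\wedge d\bar z_{b_k}\otimes dz_{a_1}\otimes\dots\otimes dz_{a_k}.
\]
This is a $(0,k)$-form with values in $\Omega^{\otimes k}$. For $\Psi=\tr(A_1\cdots A_k)$ it is $\bar\partial$-closed and represents, up to a universal constant, the big Chern class $t_k\in H^k(G,\Omega^{\otimes k})$ of the bundle. The class $t_k$ is additive in exact sequences \cite[\S2.4]{Ram}, so it is defined on $K(G)\otimes\C$.

We write $[\lambda]$ for the irreducible representation of the symmetric group $S_k$ indexed by $\lambda$. By Schur--Weyl duality \cite{FH}, it occurs in $(\C^r)^{\otimes k}$ exactly when $\lambda$ has at most $r$ parts.

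\begin{lemma}\label{transfer}
Let $\Theta(A_1,\dots,A_k)$ be a multilinear combination of products of traces of nonempty words which vanishes on $s\times s$ matrices. Let $\Phi$ be the $k$-linear form on $\g$ obtained from $\Theta$ by multiplying out the words in $U$ and replacing $\tr$ by $\tau$. Then
\[
\Phi(A_1,\dots,A_k)=\tr\bigl(\beta\cdot A_1\otimes\dots\otimes A_k\bigr)
\]
for some $\beta\in\C S_k$ that acts as zero on $[\lambda]$ whenever $\lambda_1\le m$.
\end{lemma}

\begin{proof}
Choose a metric on $V$. Give $Q$ its $U(n)$-invariant metric and each $L(Q)$ an induced one. If $\Psi$ is a product of traces of words, then $\Psi(F)$ is a product of forms representing big Chern classes, up to a sign and a permutation of the factors of $\Omega^{\otimes k}$ that depend only on $\Psi$. So \eqref{approx}, with $K\ge k$, shows that $\Phi(F_Q)$ is cohomologous to $\Theta(F_V)=0$. But $\Phi(F_Q)$ is an invariant tensor on a symmetric space. It is therefore parallel, hence harmonic, hence zero.

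On the tangent space $\Hom(S,Q)$ we have $F_Q(v,\bar w)=vw^*$ up to a nonzero constant. Thus
\[
\sum_{\pi\in S_k}\sgn(\pi)\,\Phi(v_1\xi_{\pi(1)},\dots,v_k\xi_{\pi(k)})=0
\]
for all $v_i\in\Hom(\C^m,\C^r)$ and $\xi_i\in\Hom(\C^r,\C^m)$.

Since $\Phi$ is $GL_r$-invariant, it has the stated form for some $\beta\in\C S_k$. We may take $\beta$ to act as zero on every $[\lambda]$ with more than $r$ parts. Decomposable tensors span, so the last identity says that
\[
\Bigl(\sum_\pi\sgn(\pi)\,\pi^{-1}\xi\,\pi\Bigr)\beta=0
\quad\text{for all linear maps }\xi:(\C^r)^{\otimes k}\to(\C^m)^{\otimes k}.
\]
Hence every $S_k$-map $(\C^r)^{\otimes k}\to(\C^m)^{\otimes k}\otimes\sgn$ kills the image of $\beta$. If $\lambda$ has at most $r$ parts and $\lambda_1\le m$, then $[\lambda]$ occurs in both spaces, so $\beta$ acts on it as zero.
\end{proof}

\subsection{Two forms of the Cayley--Hamilton identity}

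For $W\in U$, let $P_W(t)$ be the monic polynomial of degree $s$ whose roots have power sums $\tau(W),\dots,\tau(W^s)$. Thus $P_X=P$. For $1\le j\le r$ put
\[
C_j=\sum_{i_1,\dots,i_j}\ \sum_{\pi\in S_j}\sgn(\pi)\,E_{i_1i_{\pi(1)}}\cdots E_{i_ji_{\pi(j)}},
\]
and let $\mathcal Z$ be the span of these elements. They are central, and their symbols are nonzero multiples of the coefficients of the characteristic polynomial. So they generate the centre of $U$. Consequently a general $z\in\mathcal Z$ acts by distinct scalars $z_L$ on the members $L$ of any given finite set of irreducible finite-dimensional $\g$-modules.

In the first form of the identity, each $C_j$ counts as a single factor.

\begin{lemma}\label{CH1}
If $W,u_1,\dots,u_b\in\g+\mathcal Z$ and $s+b\le m$, then $\tau\bigl(P_W(W)u_1\cdots u_b\bigr)=0$.
\end{lemma}

\begin{proof}
For $b=0$ this is Newton's formula. For $b>0$, polarize the Cayley--Hamilton identity, multiplied by $b$ further matrices and traced. This gives a multilinear identity of $s\times s$ matrices in $s+b$ variables. We may assume that each variable is to be evaluated either at an element of $\g$ or at some $C_j$. In the second case, substitute for it a product of $j$ new variables.

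By Lemma \ref{transfer}, the value we want is $\tr(\beta\mathbf A)$, where $\mathbf A$ is a tensor product of $s+b$ operators. Each of them is an element of $\g$ or a multiple of the antisymmetrizer of some $(\C^r)^{\otimes j}$. Thus the image of $\mathbf A$ lies in a tensor product of at most $m$ exterior powers of $\C^r$. By Pieri's rule this involves only partitions with $\lambda_1\le m$, so $\beta\mathbf A=0$.
\end{proof}

The second form reaches degrees larger than $m$, but holds only for special $x$. For $a\ge1$ with $2a<m$, let $\Sigma(a,d)$ be the affine scheme of $(x,y)\in\C^r\times\C^{m-2a}$ defined by
\begin{equation}\label{cone}
(a+1)(x_1^k+x_2^k)+\sum_{i\ge3}x_i^k+\sum_iy_i^k=0\qquad(1\le k\le d).
\end{equation}

\begin{lemma}\label{CH2}
At every point of $\Sigma(a,d)$ one has $\tau\bigl(P(X)X^jE_{12}^aE_{21}^a\bigr)=0$ for $0\le j\le d-s$.
\end{lemma}

\begin{proof}
In the setting of Lemma \ref{transfer}, the element $\sum\beta_\pi\sgn(\pi)\pi$ acts as zero on $(\C^m)^{\otimes k}$. Suppose that $A_i\in\g$ and $B_i\in\mathfrak{gl}_m$ satisfy
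\[
\tr(A_{i_1}\cdots A_{i_p})=-\tr(B_{i_1}\cdots B_{i_p})
\]
for all nonempty sequences of distinct indices. The trace of $\pi\cdot A_1\otimes\dots\otimes A_k$ is a product over the cycles of $\pi$, so it equals $(-1)^k\sgn(\pi)\tr(\pi\cdot B_1\otimes\dots\otimes B_k)$. Hence $\Phi(A_1,\dots,A_k)=0$.

Apply this to the polarized Cayley--Hamilton identity, taking for the $A_i$ a list of $s+j$ copies of $X$ and $a$ copies each of $E_{12}$ and $E_{21}$. Let $\zeta$ be a primitive $(a+1)$-th root of unity. On $\C^m=(\C^2)^{\oplus a}\oplus\C^{m-2a}$, take for the corresponding $B_i$ the matrices
\[
\diag(x_1,x_2)^{\oplus a}\oplus\diag(y),\qquad
\Bigl(\bigoplus_{i=1}^a\zeta^iE_{12}\Bigr)\oplus0,\qquad E_{21}^{\oplus a}\oplus0 .
\]
For words in $X$ alone, the trace condition is \eqref{cone}. A word with unequal numbers of letters $E_{12}$ and $E_{21}$ has trace zero on both sides. If both numbers equal $b$, with $1\le b\le a$, the condition follows from $\sum_{i=1}^a\zeta^{ib}=-1$.
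\end{proof}

\subsection{Basic idea of the proof of Theorem \ref{t3}}\label{idea}

We show in three steps that the roots of $P$ are the weights of a $\g$-module.

\smallskip\noindent
\emph{Step 1. Each $\gamma\in\Gamma$ is a linear form in $x$, and $\gamma(H)\in\Z$.}
Since $\chi$ is symmetric, it follows that $\chi=\sum\nu_L\ch L$ and $\tau=\sum\nu_L\tr_L$. These are finite sums over irreducible finite-dimensional $\g$-modules, with $\nu_L\in\Z$. We call $L$ a \emph{constituent} if $\nu_L\ne0$.

\smallskip\noindent
\emph{Step 2. If $\gamma\in\Gamma$ and $\gamma(H)>0$, then $\gamma-\alpha\in\Gamma$.}
By symmetry, $\Gamma$ is then a saturated set of weights. It contains the maximal highest weights of constituents, and hence all weights of all constituents \cite[\S\S13.4, 21.3]{Hum}. The weights that are not multiples of $h$ have $S_r$-orbits with at least $r$ elements. Therefore
\begin{equation}\label{count}
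\text{there are at most $s/r$ constituents of dimension greater than one.}
\end{equation}

\noindent
\emph{Step 3. Every constituent has $\nu_L>0$.}

\smallskip
These steps imply the theorem. Each constituent has character $\ch(\mathbb S_\lambda\C^r)e^{ah}$ with $\lambda_r=0$ and $a\in\C$. There is a $\mathbb P^m\subset G$ on which $Q$ restricts to $\cO(1)\oplus\cO^{r-1}$. As $s\le m$, this shows that $P(t)$ has integer coefficients at $x=(1,0,\dots,0)$. One of its roots there is $\lambda_1+a$, so $a$ is an algebraic integer.

Step 1 will use the following remark.

\begin{lemma}\label{linear}
If $\partial\gamma$ is a constant for every $\gamma\in\Gamma$, then every $\gamma\in\Gamma$ is a linear form.
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial x_i$. By the symmetry of $P$, all the $(\partial_i-\partial_j)\gamma$ are constants. So we may subtract a linear form from $\gamma$ to get $\gamma'$ with $\partial_1\gamma'=\dots=\partial_r\gamma'$. Euler's relation gives $\gamma'=h\,\partial_i\gamma'$ for each $i$. Hence $\gamma'/h$ is constant.
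\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{A lemma on the cones}

Let $\cA(a,d)$ be the graded coordinate ring of $\Sigma(a,d)$, where $d\ge1$.

\begin{lemma}\label{normal}
If $n-2a-d\ge2$, then $\cA(a,d)$ is a normal domain. The map $\C[x]\to\cA(a,d)$ is injective in degrees at most $m-2a$. Its image contains every element of degree at most $d$ that is invariant under permutations of the $y_i$.
\end{lemma}

\begin{proof}
The equations \eqref{cone} are power sums in $n-2a$ variables with positive weights. By the Vandermonde determinant, the coordinates of a nonzero solution take more than $d$ distinct nonzero values. The Jacobian matrix therefore has rank $d$ there. So $\Sigma(a,d)$ is a complete intersection of dimension $n-2a-d\ge2$, smooth away from its vertex. It is normal by Serre's criterion. Being connected, it is irreducible.

In degree $k\le m-2a$ only the first $k$ equations matter, and these can be solved for $y$ whatever $x$ is. This gives the injectivity. Finally, an invariant element of degree at most $d$ is a polynomial in $x$ and the first $d$ power sums of $y$. The equations express these power sums in terms of $x$.
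\end{proof}

\subsection{A difference equation}

For $a\ge0$ consider the formal series
\[
\chi_a=\tau\bigl(e^XE_{12}^aE_{21}^a\bigr),\qquad
R_a(t)=\sum_{k\ge0}\tau\bigl(X^kE_{12}^aE_{21}^a\bigr)t^{-k-1}.
\]
We have $e^XE_{12}=e^\alpha E_{12}e^X$ and $[E_{12},E_{21}^a]=aE_{21}^{a-1}(H-a+1)$. Moving one factor $E_{12}$ around the trace gives
\begin{equation}\label{rec}
(1-e^{-\alpha})\chi_a=a(\partial-a+1)\chi_{a-1},\qquad \chi_0=\chi .
\end{equation}
The passage from $\chi_a$ to $R_a$ takes $e^\gamma$ to $1/(t-\gamma)$, and multiplication by $e^{-\alpha}$ to the shift $t\mapsto t+\alpha$. In particular
\[
R_1(t)-R_1(t+\alpha)=-\partial P(t)/P(t).
\]

Let $T_a(t)$ be the polynomial part of $P(t)R_a(t)$. It has degree less than $s$ in $t$. The coefficient of $t^{-j-1}$ in $PR_a$ is the expression in Lemma \ref{CH2}. So if $d\ge s$ and $n-2a-d\ge2$, then $R_a-T_a/P=O(t^{-d-2})$ over $\cA(a,d)$. Taking a difference cancels the leading error term, and we get
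\begin{equation}\label{pade}
R_a(t)-R_a(t+\alpha)=\frac{T_a(t)}{P(t)}-\frac{T_a(t+\alpha)}{P(t+\alpha)}+O(t^{-d-3})
\quad\text{over }\cA(a,d).
\end{equation}

Assume now that $n\ge2s+2$. Put $\cA=\cA(1,2s-2)$ and $T=T_1$. Multiply \eqref{pade}, for $a=1$ and $d=2s-2$, by $P(t)P(t+\alpha)$. The error term becomes a polynomial that is $O(t^{-1})$, so it vanishes. Thus
\begin{equation}\label{exact}
\bigl(T(t)+\partial P(t)\bigr)P(t+\alpha)=T(t+\alpha)P(t)\quad\text{in }\cA[t].
\end{equation}

Let $D$ be the monic greatest common divisor of $P(t)$ and $P(t+\alpha)$ over the fraction field of $\cA$. Since $P_1=P/D$ and $P_2=P(t+\alpha)/D$ are coprime, \eqref{exact} gives a polynomial $Y$ with
\begin{equation}\label{four}
P=DP_1,\quad P(t+\alpha)=DP_2,\quad T(t+\alpha)=YP_2,\quad T+\partial P=YP_1 .
\end{equation}
By normality the monic polynomials $D,P_1,P_2$ lie in $\cA[t]$, and then so does $Y$. All four are uniquely determined. They are therefore homogeneous, when $t$ is given degree one, and invariant under permutations of the $y_i$. Each identity in \eqref{four} has total degree at most $s$.

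\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{t1}]
Here $s<r\le m$, so $n\ge2s+2$. The rings $\cA$ and $\cA(1,s)$ agree in degrees at most $s$. So we may evaluate \eqref{four} at any point of $\Sigma(1,s)$. With $\zeta$ a primitive $r$-th root of unity, take
\[
x=(\zeta,\zeta^2,\dots,\zeta^r),\qquad y=(\zeta^3,\dots,\zeta^r,0,\dots,0).
\]
The first $s$ power sums of $x$ vanish. So this point lies on $\Sigma(1,s)$, and $P(t)=t^s$ there. As $\alpha\ne0$ at this point, $D$ specializes to a common divisor of the coprime polynomials $t^s$ and $(t+\alpha)^s$. Since $D$ is monic, $D=1$.

Now $P_2$ has degree $s$ in $t$ and divides $T(t+\alpha)$. Hence $T=Y=0$, and so $\partial P=0$ in $\cA[t]$. The coefficients of $\partial P$ have degree at most $s-1\le m-2$, so by Lemma \ref{normal} they vanish in $\C[x]$. Being symmetric, each $c_j(x)$ is then a polynomial in $h$.
\end{proof}

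\begin{proof}[Proof of Theorem \ref{t2}]
Theorem \ref{t1} gives $F_{r-1}\CH^l=\Q h^l$. The Schur polynomials $s_\lambda(x)$ with $\lambda$ inside the $r\times m$ box form a basis of the cohomology, and the others vanish in it. In $h^l$, every basis element of degree $l$ has positive coefficient. On the other hand,
\[
l!\,\ch_l(Q)=\sum_b(-1)^bs_{(l-b,1^b)},\qquad \max(0,l-m)\le b\le\min(r,l)-1 .
\]
If $2\le l\le n-2$, both signs occur in this sum. If $l=n-1$ and $n\ge5$, the sum is nonzero and omits the basis element indexed by $(m-1,2,1^{r-2})$. In both cases $\ch_l(Q)\notin\Q h^l$, which proves the assertions.

If $(n,l)=(4,3)$, then $6\ch_3(Q)=-s_{(2,1)}$. In this case $f^*Q'=\cO(k)$ with $k\ge0$, so $6f^*\ch_3(Q')=2k^3s_{(2,1)}$ is a different class.
\end{proof}

\section{Proof of Theorem \ref{t3} under hypothesis (a)}

If $s<r$, we have just seen that the roots of $P$ are multiples of $h$, and all three steps are clear. So assume $s\ge r$. Then $m\ge2s+2-r\ge s+2$.

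\subsection{The roots are linear}

By Lemma \ref{normal}, the polynomials $D,P_1,P_2,Y$ lift to $\C[x][t]$, and the identities \eqref{four} hold there. Hence
\[
\frac{T(t)}{P(t)}-\frac{T(t+\alpha)}{P(t+\alpha)}=-\frac{\partial P(t)}{P(t)}
=\sum_{\gamma}\frac{s_\gamma\,\partial\gamma}{t-\gamma}
\]
as rational functions of $t$ over $\C(x)$. The residues of the left side at the points of a coset $\gamma+\Z\alpha$ add up to zero. Since $\partial\alpha=2$, we get
\[
\sum_{k\in\Z}s_{\gamma+k\alpha}(\partial\gamma+2k)=0 .
\]
Thus $\partial\gamma\in\Q$ for each $\gamma\in\Gamma$, and the roots are linear by Lemma \ref{linear}.

\subsection{The roots form a saturated set of weights}

A \emph{string} of length $\ell$ is a maximal subset of $\Gamma$ of the form $\{\gamma,\gamma-\alpha,\dots,\gamma-(\ell-1)\alpha\}$. We call $\gamma$ its top. Let $\Gamma_a$ be obtained from $\Gamma$ by deleting the $a$ lowest elements of every string.

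\begin{lemma}\label{strings}
For every $a\ge0$ there are constants $c_{a,\gamma}$ with $\chi_a=\sum_{\gamma\in\Gamma_a}c_{a,\gamma}e^\gamma$.
\end{lemma}

\begin{proof}
This is clear for $a=0$. Suppose it holds for $a-1$. By \eqref{rec},
\[
(1-e^{-\alpha})\chi_a=\sum_{\gamma\in\Gamma_{a-1}}b_\gamma e^\gamma,\qquad
b_\gamma=a\bigl(\gamma(H)-a+1\bigr)c_{a-1,\gamma}.
\]
It is enough to show that the $b_\gamma$ add up to zero along each string. We can then divide by $1-e^{-\alpha}$, and $c_{a,\gamma}$ is the sum of the $b_\delta$ from $\gamma$ up to the top of its string.

Setting $x=0$ shows that the sum of all the $b_\gamma$ is zero. So we are done unless at least two strings have length at least $a$. In that case $2a\le s<m$, and $P(t)$ and $P(t+\alpha)$ have at least $2a-2$ common roots. Put $d=2s-2a$. Then $d\ge s$ and $n-2a-d\ge2$, so \eqref{pade} gives
\[
\frac{T_a(t)}{P(t)}-\frac{T_a(t+\alpha)}{P(t+\alpha)}-\sum_\gamma\frac{b_\gamma}{t-\gamma}=O(t^{-d-3})
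\]
over the domain $\cA(a,d)$. The left side has a denominator of degree at most $2s-(2a-2)=d+2$. It is therefore zero.

Distinct linear forms in $x$ remain distinct in $\cA(a,d)$, by Lemma \ref{normal}. Let $\rho_\gamma$ be the residue of $T_a/P$ at $\gamma$, which is zero for $\gamma\notin\Gamma$. Then $b_\gamma=\rho_\gamma-\rho_{\gamma+\alpha}$ for every linear form $\gamma$, where $b_\gamma=0$ outside $\Gamma_{a-1}$. Sum this over a string together with the linear form just below it. The sum telescopes to zero, as required.
\end{proof}

Let $\gamma$ be the top of a string of length $\ell$. The proof shows that $c_{a,\gamma}=a(\gamma(H)-a+1)c_{a-1,\gamma}$ for $1\le a\le\ell$. Since $c_{0,\gamma}=s_\gamma\ne0$ and $c_{\ell,\gamma}=0$, we get $\gamma(H)\in\{0,\dots,\ell-1\}$. This completes Step 1.

It also shows that an element $\gamma\in\Gamma$ with $\gamma(H)<0$ is not a top, so that $\gamma+\alpha\in\Gamma$. Exchanging $x_1$ and $x_2$ gives Step 2.

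\subsection{Positivity}

If every element of $\Gamma$ is a multiple of $h$, Step 3 is clear. Otherwise $\Gamma$ contains an orbit with at least $r$ elements, only one of which is dominant. So there are at most $s-r+1$ constituents.

Choose $z\in\mathcal Z$ that separates the constituents, and let $w_1,\dots,w_s$ be the roots of $P_z$. By Lemma \ref{CH1}, the numbers $\tau(z^k)$ with $k\le m$ satisfy the linear recurrence given by $P_z$. Hence
\[
\sum_L\nu_L\dim L\cdot z_L^k=\tau(z^k)=\sum_{i=1}^sw_i^k\qquad(0\le k\le m).
\]
At most $2s-r+1\le m$ distinct numbers occur among the $z_L$ and the $w_i$. By the Vandermonde determinant, $\nu_L\dim L$ is the number of indices $i$ with $w_i=z_L$. This proves Step 3. \qed

\section{Proof of Theorem \ref{t3} under hypothesis (b)}

In this section $r\ge3$. Put $q=\lfloor\sqrt s\rfloor$ and $N=2q$, so that $(q+1)^2>s$ and $s+9q\le m$. Let
\[
p(t)=\prod_{j\in\Z,\ |j|<N}(t-j).
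\]
For integers $|j|<N$, let $\pi_j$ be the polynomial of degree $2N-2$ that equals $1$ at $j$ and $0$ at the other roots of $p$. Thus $\sum\pi_j=1$. Let $\mathcal D$ be the space of elements $W=X+z$, with $X$ diagonal and $z\in\mathcal Z$. These commute with each other, and $[W,E_{ij}]=(x_i-x_j)E_{ij}$.

We will use the following consequence of Rolle's theorem.
\begin{itemize}
\item[(R)] Let $g$ be a polynomial with only real roots. If a nonzero derivative $g^{(i)}$ has a multiple root, then this is a root of $g$ of multiplicity at least $i+2$.
\end{itemize}

\subsection{A polynomial relation for $H$}

Let $\mathfrak s\cong\mathfrak{sl}_2$ be spanned by $E_{12},H,E_{21}$. Let $\mathcal M$ be the span of the elements $(\ad E_{21})^iE_{12}^N$ with $0\le i\le2N$.

\begin{lemma}\label{sl2}
The element $p(H)$ lies in the span of $\mathcal M\cdot U_{N-1}(\mathfrak s)$.
\end{lemma}

\begin{proof}
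The symmetric algebra of $\mathfrak s$ is $\bigoplus\omega^k\cH_j$. Here $\omega$ is the quadratic invariant, and $\cH_j$ is the space of harmonics of degree $j$, of dimension $2j+1$. The symbols of the elements of $\mathcal M$ make up $\cH_N$. For $j\ge1$ one has the classical relation $\cH_1\cH_j=\cH_{j+1}\oplus\omega\cH_{j-1}$. So the ideal generated by $\cH_N$ contains $\omega^k\cH_j$ whenever $j+k\ge N$. Its codimension is at most
\[
\sum_{j<N}(2j+1)(N-j)=\sum_{i=1}^Ni^2 .
\]
Lift a homogeneous basis of the quotient to $U(\mathfrak s)$, and let $B$ be the span of the lifts. Induction on $k$ gives $U_k(\mathfrak s)\subset B+\mathcal M\,U_{k-N}(\mathfrak s)$.

The irreducible representations of dimensions $1,\dots,N$ give a surjection $U(\mathfrak s)\to\bigoplus_{i\le N}\End(\C^i)$ that kills $\mathcal M$. It maps $B$ onto the target, so by dimension it is injective on $B$. It also kills $p(H)$, which lies in $U_{2N-1}(\mathfrak s)$. The lemma follows.
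\end{proof}

\begin{lemma}\label{pH}
For $W\in\mathcal D$ and $k\le s+1$ one has $\tau\bigl(W^kp(H)\bigr)=0$.
\end{lemma}

\begin{proof}
We may assume that the diagonal part $X$ of $W$ is general. Put $v=E_{12}^qE_{13}^q$, and let $u$ be a product of at most $7q-1$ matrix units. For $0\le i,i'\le q$ write $v=v_1v_2$ with $v_1=E_{12}^iE_{13}^{i'}$. Put $\theta=i(x_1-x_2)+i'(x_1-x_3)$, so that $v_1W=(W-\theta)v_1$. For $j=0,1$, Lemma \ref{CH1} gives
\[
0=\tau\bigl(P_W(W)W^jv_2uv_1\bigr)=\tau\bigl(P_W(W-\theta)(W-\theta)^jvu\bigr).
\]
There are $(q+1)^2\ge s+1$ distinct values of $\theta$. Any $s+1$ distinct translates of a polynomial of degree $s$ span all polynomials of degree at most $s$. It follows that $\tau(g(W)vu)=0$ whenever $\deg g\le s+1$.

Now let $u_1,u_2$ be monomials in the matrix units, of total length at most $7q-1$. Moving $u_1$ past $g(W)$ only translates $g$. By cyclicity, $\tau(g(W)u_1vu_2)=0$ as well.

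Finally, $(\ad E_{32})^qv=(-1)^qq!\,E_{12}^N$. So by Lemma \ref{sl2}, $p(H)$ is a combination of such elements $u_1vu_2$, the total length of $u_1$ and $u_2$ being at most $q+2N+N-1=7q-1$.
\end{proof}

\subsection{The eigenspaces of $H$}

The next lemma says that $\tau$ behaves as if $H$ had eigenspaces on which $\mathcal D$ acts.

\begin{lemma}\label{eigen}
One has $P_H(t)=\prod_{|j|<N}(t-j)^{s_j}$ with integers $s_j\ge0$. For each $W\in\mathcal D$ there are complex numbers $w_{j,i}$, $1\le i\le s_j$, such that
\[
\tau\bigl(W^k\pi_j(H)\bigr)=\sum_{i=1}^{s_j}w_{j,i}^k\qquad(0\le k\le s).
\]
\end{lemma}

\begin{proof}
Define linear forms on $\C[t]$ by $\phi_j(g)=\tau(g(W)\pi_j(H))$. Applying Lemma \ref{pH} to $W+\eps H$ gives $\tau(W^kH^{k'}p(H))=0$ for $k+k'\le s+1$. Since $(H-j)\pi_j(H)$ is a multiple of $p(H)$, we deduce that
\begin{equation}\label{mixed}
\tau\bigl(W^kH^{k'}\pi_j(H)\bigr)=j^{k'}\phi_j(t^k)\qquad(k+k'\le s+2).
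\end{equation}
Together with Lemma \ref{CH1} for $H+\eps W$, this yields
\begin{align}
\tau\bigl((H+\eps W)^k\bigr)&=\sum_j\phi_j\bigl((j+\eps t)^k\bigr)&&(0\le k\le s),\label{sums}\\
\phi_j\bigl(t^kP_{H+\eps W}(j+\eps t)\bigr)&=0&&(k=0,1,2).\label{kill}
\end{align}

Put $s_j=\phi_j(1)$ and take $\eps=0$. By \eqref{kill}, $s_j\ne0$ only if $j$ is a root of $P_H$. By \eqref{sums}, the function $j\mapsto s_j$ on the roots of $P_H$ has the same moments of orders $0,\dots,s$ as the multiplicity function. So the two functions coincide, which proves the first assertion.

Choose the $w_{j,i}$ so that $\phi_j'(g)=\sum_ig(w_{j,i})$ agrees with $\phi_j$ in degrees at most $s_j$. The forms $\phi_j'$ satisfy \eqref{kill} with $P_{H+\eps W}$ replaced by
\[
\widetilde P_\eps(t)=\prod_{j,i}(t-j-\eps w_{j,i}).
\]
Suppose that $\phi_j(t^l)\ne\phi_j'(t^l)$ for some $j$ and some $l\le s$, and take such a pair with $l$ minimal. Then $l>s_j$. By \eqref{sums}, $P_{H+\eps W}\equiv\widetilde P_\eps$ modulo $\eps^l$.

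Let $k\in\{1,2\}$ with $k\le l$. The coefficient of $\eps^{l-k}$ in $t^kP_{H+\eps W}(j+\eps t)$ is therefore killed by both $\phi_j$ and $\phi_j'$. It is a polynomial of degree at most $l$ in $t$, in which $t^l$ has coefficient $P_H^{(l-k)}(j)/(l-k)!$. This coefficient must vanish. If $l=1$, we get $s_j\ge1$. If $l\ge2$, then $j$ is a multiple root of $P_H^{(l-2)}$, and (R) gives $s_j\ge l$. Both contradict $l>s_j$.
\end{proof}

Take $W=X$. By \eqref{mixed} and the lemma,
\[
P_{X+\eps H}(t)=\prod_{j,i}(t-w_{j,i}-j\eps).
\]
So along every line in the direction $H$, the roots of $P$ are affine functions with integer slopes. On a small ball where the roots $\gamma$ are holomorphic, each $\partial\gamma$ thus takes only integer values, and is constant. Lemma \ref{linear} now gives Step 1. Moreover $|\gamma(H)|<N$ for $\gamma\in\Gamma$, and $s_j=\sum_{\gamma(H)=j}s_\gamma$.

\subsection{Saturation}

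By Step 1, $\chi_1$ is a finite sum $\sum c_\gamma e^\gamma$. By \eqref{rec}, $c_\gamma-c_{\gamma+\alpha}=s_\gamma\gamma(H)$, and so
\begin{equation}\label{cg}
c_\gamma=\sum_{k\ge0}s_{\gamma+k\alpha}\bigl(\gamma(H)+2k\bigr)
=-\sum_{k\ge1}s_{\gamma-k\alpha}\bigl(\gamma(H)-2k\bigr).
\end{equation}
In particular $c_\gamma\ne0$ implies $|\gamma(H)|<N$. If $\gamma\in\Gamma$ and $\gamma(H)>0$, then $c_{\gamma-\alpha}>0$ or $\gamma-\alpha\in\Gamma$, by the first formula. So Step 2 follows from the next lemma.

\begin{lemma}
If $\gamma\notin\Gamma$, then $c_\gamma=0$.
\end{lemma}

\begin{proof}
Fix $j$ with $|j|<N$, and put $s'=s-s_j$. Let $\Delta$ be the set of $\gamma\notin\Gamma$ with $\gamma(H)=j$ and $c_\gamma\ne0$. By \eqref{cg}, for each $\gamma\in\Delta$ the coset $\gamma+\Z\alpha$ contains some $\delta\in\Gamma$, and necessarily $\delta(H)\ne j$. These cosets are distinct, so $|\Delta|\le s'$.

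Take $X$ general, and write $P_{X+\eps H}(t+j\eps)=g(t)g^*(t,\eps)$, where
\[
g(t)=\prod_{\delta(H)=j}\bigl(t-\delta(X)\bigr)^{s_\delta},\qquad
g^*(t,\eps)=\prod_{\delta(H)\ne j}\bigl(t-\delta(X)+(j-\delta(H))\eps\bigr)^{s_\delta}.
\]
Lemma \ref{CH1} gives $\tau\bigl(P_{X+\eps H}(X+\eps H)X^kE_{12}E_{21}\pi_j(H)\bigr)=0$ for $k=0,1$. Since $g$ vanishes at $\gamma(X)$ for the $\gamma\in\Gamma$ with $\gamma(H)=j$, this says that the linear form
\[
\phi(f)=\sum_{\gamma\in\Delta}c_\gamma\,g(\gamma(X))\,f(\gamma(X))
\]
kills $g^*(t,\eps)$ and $tg^*(t,\eps)$ for all $\eps$.

Write $g^*=\sum\eps^ig_i(t)$. Then $\deg g_i\le s'-i$, and the coefficient of $t^{s'-i}$ in $g_i$ is the $i$-th elementary symmetric function of $s'$ nonzero real numbers. The last of these functions is nonzero, and by (R) no two consecutive ones vanish. So for each $i\le s'$, one of $g_i$ and $tg_{i+1}$ has degree exactly $s'-i$. Hence $\phi$ kills all polynomials of degree at most $s'$. But the $\gamma(X)$ with $\gamma\in\Delta$ are at most $s'$ distinct numbers, and $c_\gamma g(\gamma(X))\ne0$. So $\Delta$ is empty.
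\end{proof}

\subsection{Positivity}

Choose $z\in\mathcal Z$ that separates the constituents. Write $L[j]$ for the $j$-eigenspace of $H$ in $L$. By Step 2, all eigenvalues of $H$ on constituents are roots of $p$. So Lemma \ref{eigen}, with $W=z$, gives
\begin{equation}\label{level}
\sum_L\nu_L\dim L[j]\cdot z_L^k=\sum_{i=1}^{s_j}w_{j,i}^k\qquad(0\le k\le s).
\end{equation}

Let $L$ be a constituent of dimension greater than one, and choose $j\ne0$ with $L[j]\ne0$. By \eqref{count}, the left side of \eqref{level} has at most $s/r$ nonzero terms. The right side has $s_j=s_{-j}\le s/2$ terms. The Vandermonde determinant now gives $\nu_L>0$.

Let $L^+$ be the direct sum of these constituents, taken with their multiplicities. The remaining constituents are one-dimensional, and their weights $\gamma$ are multiples of $h$. The one of weight $\gamma$ has multiplicity $s_\gamma-\dim L^+_\gamma$. A vector in $L^+_\gamma$ killed by $E_{12},\dots,E_{1r}$ is also killed by $E_{21},\dots,E_{r1}$, since its weight vanishes on $\mathfrak{sl}_r$. It is then $\mathfrak{sl}_r$-invariant, and hence zero. Therefore
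\[
\dim L^+_\gamma\le\sum_{k=2}^rs_{\gamma+x_1-x_k}.
\]
The weights $\gamma+x_1-x_k$ are distinct as $\gamma$ and $k$ vary, and none of them vanishes on $H$. It follows that
\[
b:=\sum_{\nu_L<0}|\nu_L|\le s-s_0 .
\]

Now take $j=0$ in \eqref{level}, and move the terms with $\nu_L<0$ to the right. We obtain two multisets of size $s_0+b\le s$ with the same first $s$ power sums, so they are equal. But if $\nu_L<0$, then $z_L$ occurs in the second multiset and not in the first. Hence $b=0$, which proves Step 3. \qed

\section{The rank filtration}

\subsection{Proof of Theorem \ref{t4}}

(i) If $s$ satisfies (a) or (b), so does every smaller rank. By Theorem \ref{t3}, $F_s\CH^l$ lies in the complex span of the listed classes, and hence in their rational span. Conversely, $\ch_l(\mathbb S_\lambda Q(k))$ is a polynomial in the integer $k$. Its coefficients are nonzero multiples of the classes $h^{l-i}\ch_i(\mathbb S_\lambda Q)$, so these lie in $F_s\CH^l$.

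(ii) The irreducible $\mathfrak{sl}_r$-modules of dimension at most $r$ are the trivial module, the standard module and its dual. So by Theorem \ref{t3}, $\ch(V)$ is a polynomial in $h$, or equals $\ch(Q)e^{ah}$ or $\ch(Q^*)e^{ah}$ for an algebraic integer $a$. In the last two cases the first Chern class shows that $a$ is rational, so $a\in\Z$.

(iii) The lower bounds follow from Theorem \ref{t3}. For the upper bound we show that $S$, which has rank $n-r$, is not of Schur type. Since $r,m\ge2$, a class in $H^4(G)$ is represented by a unique symmetric quadratic form in $x$. Evaluate this form at $x=(1,-1,0,\dots,0)$. For the degree two part of $\ch(\mathbb S_\lambda Q)e^{ah}$, the value is half a sum of squares of integers. For $\ch_2(S)=-\ch_2(Q)$ it is $-1$. \qed

\subsection{Future problems}

1. Is every bundle of rank less than $n-r$ on $G(r,n)$, where $2\le r\le n-r$, of Schur type? The gap is widest for $r=2$. There Lemma \ref{pH} is not available, because its proof needs two independent roots.

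2. Must the numbers $a_i$ in Theorem \ref{t3} be integers? Pulling back along a finite map $G(r,n)\to\mathbb P^{r(n-r)}$ shows that this question contains a numerical form of Hartshorne's problem \cite{Har} on the splitting of bundles of small rank on projective space. The arguments above do not address it.

\end{document}
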